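\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\glob}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{The maximum entropy of a metric space\\ at negative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leinster and Roff proved that on a compact metric space, one probability
measure maximises the similarity-sensitive entropies of all orders $q \in
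[0, \infty]$, and that the maximum does not depend on $q$. We show that both
statements hold for all $q \geq -4/(e^\Delta - 1)$, where $\Delta$ is the
diameter. This range is optimal for every $\Delta$.

The result follows from a comparison theorem, which gives the best possible
upper bound on the entropy of every order $q \in [-\infty, \infty]$ in terms
of the diameter and the maximum diversity. Its proof uses no topology and
applies to measurable symmetric kernels, bounded or not. Finally, for a
convex body in $\R^n$ scaled by a large factor $t$, we locate the order at
which the maximisation theorem breaks down, up to constant factors. It is
$-t^{-2}$ when $n \leq 2$ and $-t^{-n}(\log t)^{n-1}$ when $n \geq 3$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the range of orders over which a space has a single
maximum entropy.

Let $X$ be a compact metric space, with similarity kernel $K(x, y) =
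e^{-d(x, y)}$. A probability measure $\mu$ on $X$ has a typicality function
$K\mu = \int K(-, y) \d\mu(y)$. For each $q \in [-\infty, \infty]$, it also
has a diversity
\[
D_q^K(\mu) = \biggl( \int (K\mu)^{q - 1} \d\mu \biggr)^{1/(1 - q)},
\]
interpreted as a limit at $q = 1, \pm\infty$. The logarithm of $D_q^K(\mu)$
is the entropy of order $q$. These quantities were introduced for finite
spaces by Leinster and Cobbold~\cite{LC}, and for compact spaces by Leinster
and Roff~\cite{LR}.

The main theorem of Leinster and Roff (\cite{LR}, Theorem~7.1) says that
some measure maximises $D_q^K$ for all $q \in [0, \infty]$ at once, and that
the maximum is the same for all these orders. That common value is the
maximum diversity of $X$. Their theorem allows any continuous symmetric
kernel $K \geq 0$, positive on the diagonal, on a compact Hausdorff space.
The finite case is due to Leinster and Meckes~\cite{LM}.

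\paragraph{Negative orders}
Diversity decreases with $q$, so an upper bound on $D_q^K$ becomes stronger
as $q$ is lowered. There is a reason for stopping at $0$: when $K$ is the
Kronecker delta, the theorem fails at every negative order (\cite{LR},
Remark~6.1). But that failure is caused by the zeros of the kernel. When all
distances are finite, the theorem always continues past $0$.

\begin{theorem*}
Let $X$ be a compact metric space of diameter $\Delta \in (0, \infty)$.
\begin{enumerate}[(i)]
\item
One probability measure on $X$ maximises $D_q^K$ for every $q \in
[-4/(e^\Delta - 1), \infty]$, and the maximum is constant on this range. For
no $\Delta$ can the constant $4$ be increased.

\item
There is a finite ultrametric space, depending only on the diameter and
maximum diversity of $X$ and sharing both with $X$, whose greatest diversity
of order $q$ is at least that of $X$ for every $q \in [-\infty, \infty]$.
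\end{enumerate}
\end{theorem*}

This is contained in Theorem~\ref{thm:metric}. For instance, the case $q =
0$ says that the maximum diversity bounds the $L^1(\mu)$ norm of $1/K\mu$.
If $\Delta \leq \log 5$, it bounds the $L^2(\mu)$ norm too.

\paragraph{The comparison theorem}
Both parts come from our main result, Theorem~\ref{thm:comparison}. Let $K$
be a symmetric measurable kernel with values in $[0, \infty]$. Write $a$ and
$b$ for its infimum and supremum, and $W$ for the infimum of $\iint K \d\mu
\d\mu$ over probability measures $\mu$. Degenerate cases aside, we prove that
for all $q \in [-\infty, \infty]$,
\[
\sup D_q^K \leq \sup D_q^Z,
\quad\text{where}\quad
Z = \begin{pmatrix} b & a \\ a & c \end{pmatrix},
\quad
\frac{1}{b - a} + \frac{1}{c - a} = \frac{1}{W - a}.
\]
The two-point kernel $Z$ has the same $a$, $b$ and $W$ as $K$, so the bound
is optimal at every order. No continuity or compactness is assumed; topology
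is needed only to ensure that a maximising measure exists. We retain
symmetry, without which the maximisation theorem is false (\cite{LM},
Section~8).

\paragraph{Geometric connections}
Each space has a \emph{critical order} $q_*$, the lowest order at which the
maximisation theorem holds. For particular spaces, it can lie well below the
universal bound. We prove in Theorem~\ref{thm:convex} that for a convex body
$X \subseteq \R^n$, as $t \to \infty$,
\[
-q_*(tX) \asymp
\begin{cases}
t^{-2} & \text{if } n \leq 2, \\
t^{-n} (\log t)^{n - 1} & \text{if } n \geq 3.
\end{cases}
\]
The change of behaviour reflects the Sobolev embedding theorems. In the
plane, the proof rests on Trudinger's inequality.

\paragraph{Related work}
The maximisation theorem has been used recently by Aishwarya, Li, Madiman
and Meckes~\cite{ALMM}, and maximising measures have been studied on trees by
Bouafia~\cite{Bou} and on balls by Dajani~\cite{Daj}. We know of no earlier
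extension of it to negative orders. Miller~\cite{Mil} develops the entropy of
order~$1$ for measurable kernels with values in $[0, 1]$, with a view to data
processing. For lower semicontinuous kernels, the agreement of the maxima of
orders $2$ and $\infty$ is classical potential theory~\cite{Fug}.

The closest analogues of our results are in graph theory. Erd\H{o}s~\cite{Erd}
showed that the degrees of a graph with no $(r + 1)$-clique are dominated by
those of an $r$-partite graph. Bollob\'as and Nikiforov~\cite{BN} showed that
among large graphs with no $(r + 1)$-clique, the Tur\'an graph maximises the
sum of the $p$th powers of the degrees when $1 \leq p < r$, but not when $p
\geq r + \lceil \sqrt{2r} \rceil$. Proposition~\ref{prop:trunc} below serves
as a substitute for Erd\H{o}s's theorem when similarities are not confined to
$0$ and $1$.

\paragraph{Structure of the paper}
Section~\ref{S_prelim} gathers analytic tools. Section~\ref{S_measurable}
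treats nonnegative orders for measurable kernels. The key estimate is in
Section~\ref{S_trunc}. From it we obtain the comparison theorem in
Section~\ref{S_comparison} and the extended maximisation theorem in
Section~\ref{S_critical}. Sections~\ref{S_metric} and~\ref{S_convex} deal
with metric spaces and convex bodies, and Section~\ref{S_open} lists what
remains unresolved.

\paragraph{Conventions}
Measures are positive. We put $1/0 = \infty$, $1/\infty = 0$ and $0 \cdot
\infty = 0$, and write $z_+ = \max\{z, 0\}$. Lebesgue measure is $\lambda$,
and $B(x, r)$ is a closed Euclidean ball.

\section{Analytic preliminaries}
\label{S_prelim}

\paragraph{Power means}
Let $f \geq 0$ be an integrable function on a probability space $(X, \mu)$.
Its power mean of order $t$ is $M_t(\mu, f) = (\int f^t \d\mu)^{1/t}$. At $t
= 0$, $\infty$ and $-\infty$, this is read as the geometric mean, essential
supremum and essential infimum. We use three standard facts (\cite{HLP},
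Chapter~VI). The mean $M_t$ is increasing in $t$. It is continuous from the
left at each $t \in (0, \infty]$. And if it takes the same finite positive
value at two different orders, then $f$ is almost everywhere constant.

\paragraph{A function of one variable}
Given $\alpha, s > 0$, put $z_0 = \alpha/s$ and
\begin{equation}
\label{eq:g}
g(z) = z(z + \alpha)^{-1 - s} \qquad (z \geq 0).
\end{equation}
Then
\begin{equation}
\label{eq:g-derivs}
g'(z) = \frac{s(z_0 - z)}{(z + \alpha)^{2 + s}},
\qquad
g''(z) = \frac{s(1 + s)(z - 2z_0)}{(z + \alpha)^{3 + s}}.
\end{equation}

\begin{lem}
\label{lem:majorant}
Let $0 \leq w < p$. Let $Q$ be a concave polynomial of degree at most $2$,
tangent to $g$ at $w$ and equal to $g$ at $p$. Then $Q \geq g$ on $[0, p]$
and $Q \leq g$ on $[p, \infty)$.
\end{lem}

\begin{proof}
Put $h = Q - g$. By Rolle's theorem, $h''(\xi) = 0$ for some $\xi \in (w,
p)$. Now $Q''$ is a nonpositive constant, while $g''$ is strictly increasing
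on $[0, 2z_0]$ and positive thereafter. Hence $h$ is convex on $[0, \xi]$ and
concave on $[\xi, \infty)$. Since $h(w) = h'(w) = 0$, we have $h \geq 0$ on
$[0, \xi]$. Since $h(\xi) \geq 0 = h(p)$, concavity gives the rest.
\end{proof}

\begin{lem}
\label{lem:slopes}
If $0 \leq w \leq p$ and $w + p \leq 4z_0$ then $g'(p) \leq g'(w)$.
\end{lem}

\begin{proof}
By~\eqref{eq:g-derivs}, $g''(z) \leq C(z - 2z_0)$ for all $z \geq 0$, where
$C = s(1 + s)(2z_0 + \alpha)^{-3 - s}$. Integrate over $[w, p]$.
\end{proof}

\paragraph{Functions on convex bodies}
The rest of this section is needed only in Section~\ref{S_convex}. Fix a
\demph{convex body} $X \subseteq \R^n$, that is, a compact convex set with
nonempty interior. Let $Y = tX$ with $t$ large. We write $A \lesssim B$ if $A
\leq CB$ for a constant $C$ depending only on $X$, and $A \asymp B$ if also
$B \lesssim A$. The Lebesgue average over $Y$ is denoted by $\avg$. Shrinking
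$Y$ towards one of its points shows that
\begin{equation}
\label{eq:volume}
\lambda(Y \cap B(x, r)) \gtrsim r^n
\qquad (x \in Y,\ 0 < r \leq \diam Y).
\end{equation}
Put
\[
\Lambda =
\begin{cases}
t & \text{if } n = 1, \\
1 & \text{if } n = 2, \\
(\log t)^{1 - n} & \text{if } n \geq 3,
\end{cases}
\qquad\qquad
\Theta(z) = \cosh z - 1.
\]
Note that $z^2/2 \leq \Theta(z) \leq z^2 e^{|z|}$.

\begin{lem}
\label{lem:sobolev}
Let $f \in C^1(Y)$ with $\avg f = 0$ and $|\nabla f| \lesssim 1$. Then
\[
\log \avg \cosh f \lesssim \Lambda \int_Y |\nabla f|^2 \d\lambda.
\]
\end{lem}

\begin{proof}
Write $I = \int_Y |\nabla f|^2 \d\lambda$ and $M = \max |f|$, and assume that
$I > 0$. If $n = 1$ then $M^2 \lesssim tI$ by the Cauchy--Schwarz inequality,
and $\log\cosh M \leq M^2$.

For $n \geq 2$, we use the inequalities of Poincar\'e, Trudinger and Sobolev
for functions of mean zero (\cite{GT}, Chapter~7). Rescaled from $X$ to $Y$,
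they state that $\int_Y f^2 \d\lambda \lesssim t^2 I$ and
\[
\avg e^{\kappa f^2/I} \leq 2 \quad (n = 2),
\qquad
\int_Y |f|^{2n/(n - 2)} \d\lambda \lesssim I^{n/(n - 2)} \quad (n \geq 3),
\]
where $\kappa > 0$ depends only on $X$. If $n = 2$, it follows that $\avg
f^{2k} \leq k!\,(I/\kappa)^k$ for all $k \geq 0$. Since $(k!)^2 \leq (2k)!$,
this gives $\avg\cosh f \leq e^{I/\kappa}$.

Let $n \geq 3$. By the gradient bound and~\eqref{eq:volume}, $|f| \geq M/2$
on a set of volume $\gtrsim M^n$. Sobolev's inequality therefore gives $M^n
\lesssim I$. If $M \geq \frac{1}{2}\log t$ then $\log\avg\cosh f \leq M
\lesssim \Lambda M^n \lesssim \Lambda I$. Otherwise $\Theta(f) \leq t^{1/2}
f^2$, and Poincar\'e's inequality gives
\[
\log\avg\cosh f \leq \avg\Theta(f) \lesssim t^{5/2 - n} I \lesssim \Lambda I.
\qedhere
\]
\end{proof}

\section{Diversity without topology}
\label{S_measurable}

Here we show that for nonnegative orders, the constancy of the maximum has a
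short measure-theoretic proof.

Let $X$ be a nonempty measurable space and $P(X)$ its set of probability
measures. When $X$ is compact Hausdorff, we take $P(X)$ to be the Radon
probability measures, as in~\cite{LR}; the arguments are the same. Let $K: X
\times X \to [0, \infty]$ be symmetric and measurable for the product
$\sigma$-algebra. The \demph{energy} of a finite measure $\sigma$ is
$E(\sigma) = \iint K \d\sigma \d\sigma$. Put
\[
a = \inf K, \qquad b = \sup K, \qquad W = \inf_{\mu \in P(X)} E(\mu).
\]

\begin{defn}
We call $(X, K)$ a \demph{measurable space with similarities} if $0 < W <
\infty$. In that case, for $q \in [-\infty, \infty]$ and $\mu \in P(X)$, we
write
\[
D_q^K(\mu) = M_{1 - q}(\mu, 1/K\mu),
\qquad
S_q(K) = \sup_{\mu \in P(X)} D_q^K(\mu).
\]
\end{defn}

Lemma~\ref{lem:order-zero} will show that $1/K\mu$ is integrable.

\begin{example}
Every nonempty symmetric space with similarities in the sense of~\cite{LR}
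qualifies. By the Stone--Weierstrass theorem, $K$ is product measurable and
$E$ is weak* continuous on the compact space $P(X)$. Also, $E > 0$ on $P(X)$
because $K$ is positive near the diagonal. Further examples are the Riesz
kernels $|x - y|^{-\tau}$, with $\tau > 0$, on compact subsets of $\R^n$ of
positive capacity.
\end{example}

\glob{For the rest of this section, let $(X, K)$ be a measurable space with
similarities.} Any nonnegative multiple $\sigma$ of an element of $P(X)$
satisfies $E(\sigma) \geq W\sigma(X)^2$, and so
\begin{equation}
\label{eq:test}
2\sigma(X) - E(\sigma) \leq 1/W.
\end{equation}

\begin{lem}
\label{lem:order-zero}
$\int \d\mu/K\mu \leq 1/W$ for all $\mu \in P(X)$.
\end{lem}

\begin{proof}
Let $\epsilon > 0$ and $f = 1/(K\mu + \epsilon)$. As in the Schur test,
symmetry and the inequality $2f(x)f(y) \leq f(x)^2 + f(y)^2$ give
\[
E(f\mu) \leq \int f^2 \cdot K\mu \d\mu \leq \int f \d\mu.
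\]
Hence $\int f \d\mu \leq 1/W$ by~\eqref{eq:test}. Now let $\epsilon \to 0$.
\end{proof}

For the adjacency matrix of a finite reflexive graph, $1/W$ is the
independence number~\cite{MS}, and the lemma for uniform $\mu$ is the
Caro--Wei bound~\cite{Caro, Wei}.

\begin{prop}
\label{prop:nonneg}
We have $S_q(K) = 1/W$ for all $q \in [0, \infty]$. Moreover, if $\mu \in
P(X)$ and $E(\mu) = W$, then $K\mu = W$ almost everywhere with respect to
$\mu$.
\end{prop}

\begin{proof}
Let $\mu \in P(X)$ have finite energy. By Lemma~\ref{lem:order-zero},
\begin{equation}
\label{eq:variance}
\int \frac{(K\mu - W)^2}{K\mu} \d\mu
= E(\mu) - 2W + W^2 \int \frac{\d\mu}{K\mu}
\leq E(\mu) - W.
\end{equation}
This proves the second statement.

For the first, $S_\infty(K) \leq S_q(K) \leq S_0(K) \leq 1/W$. Choose $\mu_j
\in P(X)$ with $E(\mu_j) \to W$, let $\epsilon > 0$, and put $B_j = \{K\mu_j
\leq W + \epsilon\}$. Then $\mu_j(B_j) \to 1$ by~\eqref{eq:variance}. The
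normalised restriction of $\mu_j$ to $B_j$ has diversity of order $\infty$ at
least $\mu_j(B_j)/(W + \epsilon)$. Hence $S_\infty(K) \geq 1/W$.
\end{proof}

\begin{rmk}
The excluded values of $W$ are degenerate. If $W = \infty$, the proof of
Lemma~\ref{lem:order-zero} shows that all diversities vanish. If $W = 0$, the
last argument, with Markov's inequality in place of~\eqref{eq:variance},
shows that even $D_\infty^K$ is unbounded.
\end{rmk}

\section{Truncated typicality}
\label{S_trunc}

Lemma~\ref{lem:order-zero} makes no use of an upper bound on the kernel. To
obtain sharp results at negative orders, we need a second inequality that
does.

\glob{In this section, let $L: X \times X \to [0, 1]$ be a symmetric
measurable kernel, and let $V \in (1, \infty)$ be such that every element of
$P(X)$ has energy at least $1/V$.} Energies here are taken with respect to
$L$. Fix $\mu \in P(X)$ and write $u = L\mu$, so that $\int \d\mu/u \leq V$.
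For $p \in [1/V, 1]$, put
\[
u_p = \min\{u, p\},
\qquad
w(p) = \frac{1 - p}{V - 1},
\qquad
J(p) = p^2 + (V - 1)w(p)^2.
\]
To interpret these, imagine $V$ wholly dissimilar species, one with abundance
$p$ and the others each with abundance $w(p) \leq p$. That community has mean
atypicality $V$ and mean typicality $J(p)$. We will show that $\mu$ can be
compared with such a community in both respects, once its typicality has been
cut off at a suitable level.

\begin{lem}
\label{lem:split}
Partition $X$ into measurable sets $A$ and $B$, and put $m = \mu(A)$. Then
for all $r > 0$,
\[
\int_B \frac{(u - r)_+^2}{u} \d\mu
\geq
mr - \frac{m^2}{4} - r^2 \biggl( V - \int_B \frac{\d\mu}{u} \biggr).
\]
\end{lem}

\begin{proof}
Define an integrable function $f$ by $f = 1/(2r)$ on $A$ and $f = 1/\min\{u,
r\}$ on $B$. On $A \times A$, we use $L \leq 1$. For $x \in B$ and $y \in A$,
we have $2f(x)f(y) \leq f(x)^2$. For $x, y \in B$, we have $2f(x)f(y) \leq
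f(x)^2 + f(y)^2$. By symmetry, these together give
\[
E(f\mu) \leq \frac{m^2}{4r^2} + \int_B f^2 u \d\mu.
\]
So by~\eqref{eq:test},
\[
V \geq \frac{m}{r} - \frac{m^2}{4r^2} + \int_B (2f - f^2 u) \d\mu.
\]
The last integrand is $1/u - (u - r)_+^2/(r^2 u)$, and the result follows.
\end{proof}

\begin{prop}
\label{prop:trunc}
There exists $p \in [1/V, 1]$ such that
\[
\int \frac{\d\mu}{u_p} \leq V
\qquad\text{and}\qquad
\int u_p \d\mu \geq J(p).
\]
\end{prop}

\begin{proof}
Both integrals are continuous in $p > 0$. We may therefore assume that $\int
\d\mu/u < V$. The general case follows by applying this one to $V + 1/j$ for
$j = 1, 2, \ldots$ and taking a limit point of the resulting values of $p$.

The function $p \mapsto \int \d\mu/u_p$ is decreasing. It is at least $V$ at
$p = 1/V$ and less than $V$ at $p = 1$, so it equals $V$ at some $p_0 \in
[1/V, 1)$. Note that $\mu\{u > p_0\} > 0$. Choose $p \in [p_0, 1]$ maximising
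$\int u_p \d\mu - J(p)$, and write $w = w(p)$. The first inequality holds
because $p \geq p_0$, and we must prove the second.

The right and left derivatives of $\int u_p \d\mu$ are $\mu\{u > p\}$ and
$\mu\{u \geq p\}$, while $J'(p) = 2(p - w)$. So by maximality,
\begin{equation}
\label{eq:right}
\mu\{u > p\} \leq 2(p - w).
\end{equation}
(If $p = 1$, the left-hand side is $0$.)

\emph{Case 1: $p > p_0$.} Then also $\mu\{u \geq p\} \geq 2(p - w)$. Hence
there is a measurable function $k$ with $1_{\{u > p\}} \leq k \leq 1_{\{u
\geq p\}}$ and $\int k \d\mu = 2(p - w)$. We have $u_p = kp + (1 - k)u$, and
the measure $(1 - k/2)\mu$ has mass $1 - p + w = Vw$. Therefore
\begin{align*}
\int u_p \d\mu
&= 2p(p - w) + E\bigl((1 - k/2)\mu\bigr) - \tfrac{1}{4}E(k\mu) \\
&\geq 2p(p - w) + Vw^2 - (p - w)^2
= J(p).
\end{align*}

\emph{Case 2: $p = p_0$.} Put $A = \{u > p\}$, $B = X \setminus A$, $m =
\mu(A) > 0$ and $r = p - m/2$. By~\eqref{eq:right}, $0 < w \leq r < p$. Since
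$\int_B \d\mu/u = V - m/p$, Lemma~\ref{lem:split} gives
\[
\int_B \frac{(u_p - r)_+^2}{u_p} \d\mu
\geq mr - \frac{m^2}{4} - \frac{mr^2}{p}
= (p - r)^2 \Bigl( 1 - \frac{m}{p} \Bigr).
\]
The same integral over $A$ is $(p - r)^2 m/p$, so the integral over $X$ is at
least $(p - r)^2$. Because $w \leq r < p$, we have
\[
\frac{(z - r)_+}{p - r} \leq \frac{|z - w|}{p - w}
\qquad \text{for all } z \leq p.
\]
It follows that
\[
(p - w)^2
\leq \int \frac{(u_p - w)^2}{u_p} \d\mu
= \int u_p \d\mu - 2w + Vw^2.
\]
Finally, $(p - w)^2 + 2w - Vw^2 = J(p)$, since $p + (V - 1)w = 1$.
\end{proof}

\section{The comparison theorem}
\label{S_comparison}

If $W = a$ then $K\mu \geq W$ for every $\mu \in P(X)$, so $S_q(K) = 1/W$ at
all orders and there is nothing more to prove. \glob{In this section and the
next, let $(X, K)$ be a measurable space with similarities such that $a <
W$.}

The measures $(\delta_x + \delta_y)/2$ show that $W \leq (a + b)/2$. There is
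therefore a unique finite $c \in (a, b]$ satisfying
\[
\frac{1}{b - a} + \frac{1}{c - a} = \frac{1}{W - a}.
\]

\begin{defn}
The \demph{model} of $K$ is the kernel $Z = \bigl(\begin{smallmatrix} b & a
\\ a & c \end{smallmatrix}\bigr)$ on a two-point set.
\end{defn}

For the model, the measure $(p, 1 - p)$ has energy $a + (b - a)p^2 + (c -
a)(1 - p)^2$, whose minimum is $W$. Thus $Z$ has the same invariants $a$, $b$
and $W$ as $K$.

\begin{thm}
\label{thm:comparison}
$S_q(K) \leq S_q(Z)$ for all $q \in [-\infty, \infty]$.
\end{thm}

We deduce this from Proposition~\ref{prop:trunc} by the classical method of
polynomial majorants for moment problems~\cite{KS}.

\begin{proof}
For $q \geq 0$, both sides are $1/W$ by Proposition~\ref{prop:nonneg}. The
measures $(1 - \epsilon, \epsilon)$ show that $S_{-\infty}(Z) = 1/a$, which
settles the case $q = -\infty$. They also show that if $a = 0$ then $S_q(Z) =
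\infty$ for all $q < 0$. So assume that $a > 0$ and $q = -s$, with $0 < s <
\infty$.

Put $\beta = b - a$ if $b < \infty$, and $\beta = 1$ otherwise. Define
\begin{equation}
\label{eq:normalise}
L = \frac{K - a}{\beta},
\qquad
\alpha = \frac{a}{\beta},
\qquad
V = \frac{\beta}{W - a}.
\end{equation}
The infimum of the energy for $L$ is $1/V$. Let $\mu \in P(X)$, and write $u
= L\mu$ and
\[
F = \bigl( \beta D_{-s}^K(\mu) \bigr)^{1 + s}
= \int (u + \alpha)^{-1 - s} \d\mu.
\]
Take $g$ as in~\eqref{eq:g}, and let $\ell_v$ denote its tangent line at $v$.

\emph{Bounded kernels.} Suppose that $b < \infty$, so that $0 \leq L \leq 1$
and $V \geq 2$. For the measure $(p, 1 - p)$ on the model, the quantity
corresponding to $F$ is
\[
G(p) = g(p) + (V - 1)g(w(p)).
\]
It suffices to show that $F \leq \max_{[1/V, 1]} G$. Take $p$ from
Proposition~\ref{prop:trunc} and put $w = w(p)$. Since $u \geq u_p$, we have
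$F \leq \int g(u_p)/u_p \d\mu$. If $p = 1/V$ then the inequality $\int
\d\mu/u_p \leq V$ forces $u_p = 1/V$ almost everywhere, so $F \leq G(1/V)$.
Assume, then, that $p > 1/V$, so that $w < p$.

Let $Q(z) = Q_0 + Q_1 z + Q_2 z^2$ satisfy $Q_2 \leq 0$ and $Q \geq g$ on
$[0, p]$. Then $Q_0 \geq g(0) = 0$, so Proposition~\ref{prop:trunc} gives
\begin{equation}
\label{eq:Q}
F \leq \int \frac{Q(u_p)}{u_p} \d\mu
\leq Q_0 V + Q_1 + Q_2 J(p)
= Q(p) + (V - 1)Q(w).
\end{equation}

If $\ell_w(p) \geq g(p)$, take $Q(z) = \ell_w(z) - \gamma(z - w)^2$, with
$\gamma \geq 0$ chosen so that $Q(p) = g(p)$. Lemma~\ref{lem:majorant} shows
that~\eqref{eq:Q} applies, giving $F \leq G(p)$.

If $\ell_w(p) < g(p)$ then, since $\ell_0(p) = p\alpha^{-1 - s} > g(p)$,
there exists $v \in (0, w)$ with $\ell_v(p) = g(p)$. Put $p' = 1 - (V - 1)v
\in (p, 1)$, so that $w(p') = v$. By Lemma~\ref{lem:majorant}, we may take $Q
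= \ell_v$ in~\eqref{eq:Q}, and moreover $\ell_v(p') \leq g(p')$. As $\ell_v$
is affine,
\[
F \leq \ell_v(p) + (V - 1)\ell_v(w)
= \ell_v(p') + (V - 1)\ell_v(v)
\leq G(p').
\]

\emph{Unbounded kernels.} Suppose that $b = \infty$, so that $c = W$. Put $v
= \min\{1/V, z_0\}$. The function $g$ is increasing and concave on $[0, z_0]$
and decreasing thereafter. Hence $\ell_v$ has nonnegative slope and $\ell_v
\geq g$ on $[0, \infty)$. It follows that
\[
(z + \alpha)^{-1 - s} \leq \ell_v(0)/z + g'(v)
\qquad (0 < z \leq \infty).
\]
Lemma~\ref{lem:order-zero} for $L$ now gives $F \leq V\ell_v(1/V)$. This
equals $Vg(v)$, because either $v = 1/V$ or $\ell_v$ is constant. And $Vg(v)$
is the quantity corresponding to $F$ for the measure $(1 - Vv, Vv)$ on the
model.
\end{proof}

Applying the proof to $Z$ itself, we find that for $a, s > 0$,
\begin{equation}
\label{eq:model}
\bigl( \beta S_{-s}(Z) \bigr)^{1 + s}
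=
\begin{cases}
\max_{1/V \leq p \leq 1} G(p) & \text{if } b < \infty, \\
V g(\min\{1/V, z_0\}) & \text{if } b = \infty.
\end{cases}
\end{equation}

\section{The critical order}
\label{S_critical}

The function $q \mapsto S_q(K)$ is decreasing, and is constant on $[0,
\infty]$. We now ask how far to the left it remains constant.

\begin{defn}
The \demph{critical order} of $K$ is
\[
q_*(K) = \inf\{ q : S_q(K) = 1/W \} \in [-\infty, 0].
\]
\end{defn}

\begin{thm}
\label{thm:max}
\begin{enumerate}[(i)]
\item
\label{part:range}
$S_q(K) = 1/W$ if and only if $q \geq q_*(K)$, and
\begin{equation}
\label{eq:range}
q_*(K) \leq q_*(Z) \leq -\frac{a}{W - a} - \frac{2a}{b - a}.
\end{equation}

\item
\label{part:same}
A probability measure of energy $W$ maximises $D_q^K$ for all $q \geq q_*(K)$
and for no smaller $q$. Conversely, a probability measure that maximises
$D_q^K$ for some $q > q_*(K)$ has energy $W$.

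\item
\label{part:exists}
A probability measure of energy $W$ exists if $X$ is compact Hausdorff and
$K$ is the limit of an increasing sequence of continuous nonnegative
functions.
\end{enumerate}
\end{thm}

Part~(\ref{part:exists}) covers continuous kernels, as well as all lower
semicontinuous kernels on compact metrisable spaces. In particular, the
theorem contains Theorem~7.1 of~\cite{LR}.

\begin{proof}
By left continuity of power means, $D_{q_*}^K(\mu) = \lim_{q \downarrow q_*}
D_q^K(\mu) \leq 1/W$ for all $\mu$. This proves the first statement
of~(\ref{part:range}). The first inequality of~\eqref{eq:range} follows from
Theorem~\ref{thm:comparison}.

For the second inequality, assume that $a > 0$ and use the
notation~\eqref{eq:normalise}. Note that $(\beta/W)^{1 + s} = Vg(1/V)$. If $b
= \infty$, take $s = a/(W - a)$. Then $z_0 = 1/V$, so $S_{-s}(Z) = 1/W$
by~\eqref{eq:model}. If $b < \infty$, take
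\[
s = \frac{a}{W - a} + \frac{2a}{b - a} = \alpha(V + 2),
\]
so that $z_0 = 1/(V + 2)$. As $G(1/V) = Vg(1/V)$, it suffices to show that
$G$ is decreasing on $[1/V, 1]$. For $p$ in that interval and $w = w(p)$, we
have $G'(p) = g'(p) - g'(w)$ and $p > z_0$. If $w \leq z_0$ then $g'(p) < 0
\leq g'(w)$. Otherwise, since $V \geq 2$,
\[
p + w = 1 - (V - 2)w \leq 1 - (V - 2)z_0 = 4z_0,
\]
and Lemma~\ref{lem:slopes} applies. In either case, $G'(p) \leq 0$.

For~(\ref{part:same}), a probability measure of energy $W$ has diversity
$1/W$ at every order, by Proposition~\ref{prop:nonneg}. So the first
statement follows from~(\ref{part:range}). If $\mu$ maximises $D_q^K$ for
some $q > q_*$, then $D_{q'}^K(\mu) = 1/W$ for all $q' \in [q_*, q]$. Hence
$K\mu = W$ almost everywhere, and $E(\mu) = W$.

For~(\ref{part:exists}), monotone convergence expresses $E$ as a supremum of
weak* continuous functions on the compact space $P(X)$. It therefore attains
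its infimum.
\end{proof}

\begin{rmk}
\label{rmk:sharp}
The second inequality in~\eqref{eq:range} is an equality at both extremes, $b
= \infty$ and $W = (a + b)/2$. For $a = 0$ this follows from the first
paragraph of the proof of Theorem~\ref{thm:comparison}, so let $a > 0$. When
$b = \infty$, it follows from~\eqref{eq:model}, since $g$ is strictly
decreasing beyond $z_0$. When $b < \infty$, we have $G'(1/V) = 0$ and
$G''(1/V) = \frac{V}{V - 1}g''(1/V)$, which is positive if $s > 2\alpha V$.
Hence $q_*(Z) \geq -2a/(W - a)$. This matches~\eqref{eq:range} when $W = (a +
b)/2$.
\end{rmk}

\begin{rmk}
For a bounded kernel, $q_*(K) < 0$ if and only if $a > 0$. One direction
is~\eqref{eq:range}. For the other, if $K(x, y) \leq \epsilon < 1$ then $\mu
= (1 - \epsilon)\delta_x + \epsilon\delta_y$ satisfies $D_{-s}^K(\mu)^{1 + s}
\geq \epsilon^{-s}(1 + b)^{-1 - s}$. So in the setting of~\cite{LR}, the
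maximisation theorem extends below $0$ exactly when $K$ has no zeros.
\end{rmk}

\section{Metric spaces}
\label{S_metric}

From now on, $X$ is a compact metric space and $K = e^{-d}$. We write
$S_q(X)$ and $q_*(X)$ for $S_q(K)$ and $q_*(K)$. The model kernel need not
come from a metric, since $c$ may be less than $1$. Nevertheless, the
comparison theorem remains optimal within the class of metric spaces.

\begin{thm}
\label{thm:metric}
Let $X$ be a compact metric space of diameter $\Delta \in (0, \infty)$ and
maximum diversity $D = 1/W$.
\begin{enumerate}[(i)]
\item
\label{part:m-range}
Some probability measure on $X$ maximises $D_q^K$, with value $D$, for all $q
\in [q_*(X), \infty]$. Moreover,
\[
q_*(X)
\leq -\frac{D}{e^\Delta - D} - \frac{2}{e^\Delta - 1}
\leq -\frac{4}{e^\Delta - 1}.
\]

\item
\label{part:m-equal}
$q_*(X) = -4/(e^\Delta - 1)$ if and only if $D = 2/(1 + e^{-\Delta})$. In
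particular, this holds when $X$ has two points.

\item
\label{part:m-ultra}
There is a finite ultrametric space $U$ of diameter $\Delta$ and maximum
diversity $D$, depending on nothing else, such that $S_q(X) \leq S_q(Z) =
S_q(U)$ for all $q \in [-\infty, \infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $a = e^{-\Delta}$ and $b = 1$. A measure of least energy gives positive
mass to some set of diameter less than $\Delta$, so $W > a$. Hence
Theorem~\ref{thm:max} applies. Together with $W \leq (1 + a)/2$, it
gives~(\ref{part:m-range}).

The last inequality in~(\ref{part:m-range}) is strict unless $W = (1 + a)/2$.
In that case $c = 1$, so $Z$ is the kernel of a pair of points of $X$ at
distance $\Delta$. Then $S_q(X) \geq S_q(Z)$, so $S_q(X) = S_q(Z)$ for all
$q$. Remark~\ref{rmk:sharp} now gives~(\ref{part:m-equal}).

For~(\ref{part:m-ultra}), if $c = 1$ then take $U$ to be that pair of points.
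Otherwise, choose $N \geq 2$ so large that $c_N = (Nc - 1)/(N - 1)$ lies in
$(a, 1)$. Let $U$ consist of a cluster of $N$ points at mutual distance
$-\log c_N$, together with one point at distance $\Delta$ from all of them.
Give that point mass $p$ and spread the remaining mass evenly over the
cluster. Since $(1 + (N - 1)c_N)/N = c$, this measure has the same
diversities as $(p, 1 - p)$ on the model. So $S_q(U) \geq S_q(Z)$.

For fixed $p$, the even spread minimises energy, because $c_N < 1$. Hence $U$
has least energy $W$, and its model is $Z$. Applying
Theorem~\ref{thm:comparison} to $U$ and to $X$ completes the proof.
\end{proof}

\begin{rmk}
Corollary~7.3 of~\cite{LR} says that a measure maximising diversity of one
positive order maximises it for all nonnegative orders, and order $0$ has to
be excluded there. By Theorem~\ref{thm:max}(\ref{part:same}), that exception
disappears for compact metric spaces of finite diameter.
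\end{rmk}

\section{Convex bodies at large scales}
\label{S_convex}

When a space is scaled up, the interval of negative orders guaranteed by
Theorem~\ref{thm:metric} can shrink exponentially fast. But the extremal
spaces consist of two widely separated pieces. On a convex body, where
typicality can only change gradually from place to place, the true interval
is much longer.

\begin{thm}
\label{thm:convex}
Let $X \subseteq \R^n$ be a convex body. As $t \to \infty$,
\[
-q_*(tX) \asymp \frac{1}{t^n \Lambda}
=
\begin{cases}
t^{-2} & \text{if } n \leq 2, \\
t^{-n} (\log t)^{n - 1} & \text{if } n \geq 3.
\end{cases}
\]
\end{thm}

\glob{For the rest of this section, let $Y = tX$ with $t$ large.} We use the
notation of Section~\ref{S_prelim}. Write $D$ for the maximum diversity of
$Y$ and $\pi$ for its maximising measure. We need two results of Leinster and
Roff (\cite{LR}, Proposition~9.7 and Theorem~9.9). First, $D/t^n$ tends to a
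positive finite limit. Second, $\pi$, rescaled to $X$, converges weak* to
normalised Lebesgue measure.

Call a measure $\sigma$ on $Y$ \demph{tame} if $\sigma(B(x, 1)) \lesssim 1$
for all $x \in \R^n$. In that case,
\begin{equation}
\label{eq:tame}
\int e^{-|x - y|/4} \d\sigma(y) \lesssim 1 \qquad (x \in \R^n).
\end{equation}
For every $\mu \in P(Y)$, the measure $\mu/K\mu$ is tame, because $K\mu \geq
e^{-2}\mu(B)$ on each unit ball $B$. Also, by the triangle inequality, $\log
K\sigma$ is $1$-Lipschitz for every finite measure $\sigma \neq 0$. Finally,
put
\[
\mathcal{E}_\sigma(\psi)
= \iint K(x, y)\, \Theta\bigl(\psi(x) - \psi(y)\bigr) \d\sigma(x) \d\sigma(y).
\]

We obtain the upper bound in the theorem by perturbing $\pi$.

\begin{lem}
\label{lem:upper}
If $0 < s < \infty$ and $S_{-s}(Y) = D$, then $s \lesssim 1/(t^n\Lambda)$.
\end{lem}

\begin{proof}
We have $K\pi = 1/D$ on $\supp\pi$, so $\nu = D\pi$ is tame. Take $\psi \in
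C(Y)$ with $\int e^\psi \d\pi = 1$. Put $\mu = e^\psi\pi$ and $h =
De^{-\psi}K\mu$. By symmetry, $\int h \d\pi = 1 + \mathcal{E}_\nu(\psi)/D$.
Two applications of Jensen's inequality give
\begin{align*}
0 \geq (1 + s)\log\frac{D_{-s}^K(\mu)}{D}
&= \log\int e^{-s\psi} h^{-1 - s} \d\pi \\
&\geq -s\int\psi \d\pi - (1 + s)\log\int h \d\pi.
\end{align*}
Hence
\begin{equation}
\label{eq:necessary}
\frac{s}{1 + s} \biggl( \log\int e^\psi \d\pi - \int\psi \d\pi \biggr)
\leq \frac{\mathcal{E}_\nu(\psi)}{D}.
\end{equation}
Neither side changes when a constant is added to $\psi$, so this holds for
all $\psi \in C(Y)$. If $\psi$ is $\theta$-Lipschitz with $\theta \leq 1/2$,
then~\eqref{eq:tame} gives $\mathcal{E}_\nu(\psi) \lesssim \theta^2
\nu\{\psi \neq 0\}$.

For $n \leq 2$, take $\psi(x) = x_1/t$. The right-hand side
of~\eqref{eq:necessary} is $\lesssim t^{-2}$. The bracket tends to a positive
limit, by the convergence of $\pi$ and the strictness of Jensen's inequality.

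For $n \geq 3$, choose $x_0 \in \supp\pi$, put $R = 4n\log t$, and take
$\psi(x) = \frac{1}{2}(R - |x - x_0|)_+$. The right-hand side
of~\eqref{eq:necessary} is $\lesssim R^n/D$. Also,
\[
\int e^\psi \d\pi \geq e^{R/2}(K\pi)(x_0) = t^{2n}/D \gtrsim t^n,
\qquad
\int \psi \d\pi \lesssim R^{n + 1}/D \to 0,
\]
so the bracket is $\gtrsim \log t$.

In both cases $s/(1 + s) \lesssim 1/(t^n\Lambda)$. This bound tends to $0$,
so the result follows.
\end{proof}

For the lower bound, we show that if a measure nearly maximises diversity of
order $0$, then its typicality is nearly constant in an exponential sense.

\begin{lem}
\label{lem:stable}
Let $\mu \in P(Y)$. Put $\phi = \log K\mu$, $\omega = \mu/K\mu$, $\Omega =
\omega(Y)$ and $\delta = D - \Omega \geq 0$. Then there exists $m \in \R$
such that
\[
\log \biggl( \frac{1}{\Omega} \int \cosh(\phi - m) \d\omega \biggr)
\lesssim \Lambda\delta.
\]
\end{lem}

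\begin{proof}
If $\delta > D/2$, take $m$ to be any value of $\phi$ on $Y$. Then $|\phi -
m| \lesssim t \lesssim \Lambda\delta$ on $Y$, which suffices. So assume that
$\delta \leq D/2$, in which case $\Omega \asymp t^n$.

First we control the region where $\omega$ is sparse, $H = \{x \in Y :
(K\omega)(x) \leq 1/2\}$. We have $\iint K(x, y) e^{\phi(y) - \phi(x)}
\d\omega(x) \d\omega(y) = \Omega$, so by symmetry, $E(\omega) = \Omega -
\mathcal{E}_\omega(\phi)$. Applying~\eqref{eq:test} to $\omega +
\epsilon\lambda|_H$ therefore gives
\[
\delta \geq \mathcal{E}_\omega(\phi) + \epsilon\lambda(H)
- \epsilon^2 \lambda(H) \int_{\R^n} e^{-|x|} \d x.
\]
Taking $\epsilon$ to be a small constant, we obtain $\mathcal{E}_\omega(\phi)
+ \lambda(H) \lesssim \delta$. The measure $\sigma = \omega + \lambda|_H$ is
tame and $\phi$ is $1$-Lipschitz, so by~\eqref{eq:tame},
\begin{equation}
\label{eq:dirichlet}
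\iint K(y, z) \bigl(\phi(y) - \phi(z)\bigr)^2 \d\sigma(y) \d\sigma(z)
\lesssim \mathcal{E}_\omega(\phi) + \lambda(H)
\lesssim \delta.
\end{equation}
If $x \in Y$ and $(K\omega)(x) \leq 1/(2e)$, then $Y \cap B(x, 1) \subseteq
H$. So by~\eqref{eq:volume}, $K\sigma \gtrsim 1$ throughout $Y$. Bounding the
tail of this integral by~\eqref{eq:tame}, we find a constant $\rho \geq 1$
such that $\sigma(B(x, \rho)) \gtrsim 1$ for all $x \in Y$.

Next we smooth $\phi$. Fix a smooth function $\eta: \R^n \to [0, 1]$ that is
$1$ on $B(0, \rho)$ and $0$ outside $B(0, 2\rho)$. For $x \in Y$, write $B_x
= B(x, 2\rho)$ and
\[
h(x) = \frac{\int \eta(x - y)\phi(y) \d\sigma(y)}{\int \eta(x - y) \d\sigma(y)},
\qquad
T(x) = \int_{B_x} \bigl(\phi(y) - h(x)\bigr)^2 \d\sigma(y).
\]
The denominator is $\asymp 1$, and $|\phi(y) - h(x)| \leq 4\rho$ for $y \in
B_x$. Differentiating,
\[
\nabla h(x)
= \frac{\int \nabla\eta(x - y) \bigl(\phi(y) - h(x)\bigr) \d\sigma(y)}
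{\int \eta(x - y) \d\sigma(y)},
\]
so $|\nabla h|^2 \lesssim T \lesssim 1$. By Jensen's inequality,
\[
T(x) \lesssim
\int_{B_x} \int_{B_x} \bigl(\phi(y) - \phi(z)\bigr)^2 \d\sigma(y) \d\sigma(z).
\]
For fixed $y$ and $z$, the set of $x$ with $y, z \in B_x$ has volume
$\lesssim K(y, z)$. Hence $\int_Y T \d\lambda \lesssim \delta$,
by~\eqref{eq:dirichlet}. Put $m = \avg h$ and $f = 2(h - m)$. Then
Lemma~\ref{lem:sobolev} gives
\begin{equation}
\label{eq:smooth}
\log\bigl(1 + \avg\Theta(f)\bigr) \lesssim \Lambda\delta.
\end{equation}

Finally we return to $\omega$. For $x \in Y$ and $y \in B(x, 1)$, convexity
of $\Theta$ gives
\[
\Theta(\phi(y) - m)
\leq \tfrac{1}{2}\Theta\bigl(2\phi(y) - 2h(x)\bigr) + \tfrac{1}{2}\Theta(f(x))
\lesssim \bigl(\phi(y) - h(x)\bigr)^2 + \Theta(f(x)).
\]
Integrate over all such pairs with respect to $\mathrm{d}\lambda(x)
\d\omega(y)$. By~\eqref{eq:volume} and the tameness of $\omega$,
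\[
\int \Theta(\phi - m) \d\omega
\lesssim \int_Y \bigl(T + \Theta(f)\bigr) \d\lambda.
\]
So for some constant $C \geq 1$, the quantity to be bounded is at most
\[
\log\bigl(1 + C\delta t^{-n} + C\avg\Theta(f)\bigr)
\leq C\delta t^{-n} + C\log\bigl(1 + \avg\Theta(f)\bigr).
\]
By~\eqref{eq:smooth}, this is $\lesssim \Lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Lemma~\ref{lem:upper} gives the upper bound on $-q_*(Y)$. For the lower
bound, let $0 < s \leq 1$ and $\mu \in P(Y)$. In the notation of
Lemma~\ref{lem:stable}, put $\widehat\omega = \omega/\Omega$, so that $\int
e^\phi \d\widehat\omega = 1/\Omega$. By Jensen's inequality and then the
arithmetic-geometric mean inequality,
\begin{align*}
D_{-s}^K(\mu)^{1 + s}
= \Omega \int e^{-s\phi} \d\widehat\omega
&\leq \Omega^{1 + s}
\biggl( \int e^{\phi - m} \d\widehat\omega
\int e^{m - \phi} \d\widehat\omega \biggr)^s \\
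&\leq \Omega^{1 + s}
\biggl( \int \cosh(\phi - m) \d\widehat\omega \biggr)^{2s}.
\end{align*}
Since $\log(\Omega/D) \leq -\delta/D$, Lemma~\ref{lem:stable} yields
\[
\log\frac{D_{-s}^K(\mu)}{D} \leq \delta \Bigl( Cs\Lambda - \frac{1}{D} \Bigr)
\]
for a constant $C$ depending only on $X$. Take $s = 1/(C\Lambda D)$, which is
at most $1$ for large $t$. Then $S_{-s}(Y) = D$, so $-q_*(Y) \geq s \gtrsim
1/(t^n\Lambda)$.
\end{proof}

\section{Open questions}
\label{S_open}

(1)~Theorem~\ref{thm:convex} determines the critical order only up to
constant factors. Does $t^n \Lambda\, q_*(tX)$ converge, and if so, what
geometric invariant of $X$ is the limit? In the plane, the proof suggests a
connection with best constants in inequalities of Moser--Trudinger type.

(2)~Equation~\eqref{eq:model} reduces the optimal bound $q_*(Z)$ to a problem
in one variable. We have solved that problem at the two extremes of
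Remark~\ref{rmk:sharp}, and within a factor of $2$ in between. Is there a
closed formula in general?

(3)~Below the critical order, a measure maximising $D_q^K$ cannot have
constant typicality. What do such measures look like, even on a line segment?
For which spaces do they converge to a measure of least energy as $q$
increases to $q_*$?

\end{document}
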